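\documentclass[reqno]{amsart}
\usepackage[paper=letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\e}{\varepsilon}
\newcommand{\U}{\mathcal{U}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}
\DeclareMathOperator{\Sym}{Sym}

\title[A first-moment proof of the Wong--Zakai theorem]{A first-moment proof of the Wong--Zakai theorem\\ for the stochastic heat equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

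\begin{document}

\begin{abstract}
Let $u_\e$ solve
\[
\partial_t u_\e=\tfrac12\partial_{xx}u_\e+u_\e(\xi_\e-c_\e),\quad t>0,\ x\in\R,
\]
where $\xi_\e$ is white noise mollified in space and time. We give a short proof of the theorem of Gu and Tsai that, for an explicit $c_\e$, $u_\e(t,x)$ converges in every $L^n$ to the solution of the stochastic heat equation. Each chaos kernel of $u_\e$ factorizes, up to a negligible error, into averaged heat kernels, so the theorem reduces to one first-moment estimate for a Brownian bridge. The proof covers all mollifiers, including those without spatial symmetry, for which the limit can contain a transport term.
\end{abstract}

\maketitle

\section{Introduction and main result}

A Wong--Zakai theorem \cite{WZ65} identifies the limit of a stochastic equation whose noise has been smoothed, as the smoothing is removed. This note concerns such a theorem for the one-dimensional Stochastic Heat Equation (SHE)
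\begin{equation}\label{e.she}
\partial_t\U=\tfrac12\partial_{xx}\U+\U\xi,\quad t>0,\ x\in\R,
\end{equation}
driven by a spacetime white noise $\xi$ on $\R^2$, defined on a probability space $\Omega$. The solution is the partition function of the continuum directed polymer, and its logarithm is the Hopf--Cole solution of the KPZ equation.

Let $u_0\in C_b(\R)$, and let $\phi\in C_c^\infty(\R^2;\R_+)$ have integral one. Put $\phi_\e(t,x):=\e^{-3}\phi(\e^{-2}t,\e^{-1}x)$ and $\xi_\e:=\phi_\e*\xi$. The covariance function of $\xi_\e$ is
\[
R_\e(t,x):=\e^{-3}R(\e^{-2}t,\e^{-1}x),\qquad R(t,x):=\int_{\R^2}\phi(t+s,x+y)\phi(s,y)\,dsdy.
\]
Let $u_\e$ be the classical solution, given by the Feynman--Kac formula, of
\begin{equation}\label{e.main}
\partial_tu_\e=\tfrac12\partial_{xx}u_\e+u_\e(\xi_\e-c_\e),\qquad u_\e(0,\cdot)=u_0.
\end{equation}
To specify $c_\e$, take a two-sided standard Brownian motion $B$ independent of $\xi$, with expectation $\E_B$. As in \cite{GT19}, set
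\begin{gather*}
c_*:=\int_0^\infty\E_B[R(\tau,B(\tau))]\,d\tau,\qquad
\X(r):=\int_0^\infty R(\tau,B(r)-B(r-\tau))\,d\tau-c_*,\\
\sigma_*^2:=2\int_0^\infty\E_B[\X(0)\X(r)]\,dr.
\end{gather*}
We need one more constant, whose two expressions agree by Gaussian integration by parts:
\begin{equation}\label{e.v}
v_*:=\int_0^\infty\tau\,\E_B[\partial_xR(\tau,B(\tau))]\,d\tau=\int_0^\infty\E_B[B(\tau)R(\tau,B(\tau))]\,d\tau.
\end{equation}

\begin{theorem}\label{t.main}
Take $c_\e=c_*\e^{-1}+\frac12\sigma_*^2$ in \eqref{e.main}, and let $\U$ be the mild It\^o solution of
\begin{equation}\label{e.limit}
\partial_t\U=\tfrac12\partial_{xx}\U-v_*\partial_x\U+\U\xi,\qquad\U(0,\cdot)=u_0.
\end{equation}
For all $t\geq0$, $x\in\R$ and $n\geq1$,
\[
\lim_{\e\to0}\E\big[|u_\e(t,x)-\U(t,x)|^n\big]=0.
\]
If $R$ is even in $x$, for instance if $\phi$ is, then $v_*=0$ and \eqref{e.limit} is the SHE \eqref{e.she}.
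\end{theorem}

\begin{remark}\label{r.drift}
For $v_*=0$ this is \cite[Theorem 1.1]{GT19}. That theorem is stated for every $\phi$ and with no transport term, but its proof uses that $\partial_xR$ is odd in $x$ (see the proof of Proposition 2.4 there). In general one only has $R(-t,-x)=R(t,x)$, and the statement without the transport term holds exactly when $v_*=0$. Indeed, for strictly increasing $u_0$ and $t>0$, the mean $\E[\U(t,x)]=\E_B[u_0(x-v_*t+B(t))]$ determines $v_*$.

The case $v_*\neq0$ does occur. Let $\psi\geq0$ be smooth, even in $x$, supported in $(-\frac14,\frac14)^2$ and of integral $\frac12$. Put $z=(\frac14,\frac14)$ and $\phi=\psi(\cdot-z)+\psi(\cdot+z)$. If $R^\psi$ is defined from $\psi$ as $R$ is from $\phi$, then $R=2R^\psi+R^\psi(\cdot+2z)+R^\psi(\cdot-2z)$. The first term is even in $x$, the second vanishes at positive times, and the third is nonnegative, nonzero and supported in $(0,1)^2$. So $v_*>0$ by \eqref{e.v}.
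\end{remark}

Hairer and Pardoux \cite{HP15} used regularity structures to prove a Wong--Zakai theorem for nonlinear equations on the circle, with mollifiers even in $x$. See \cite{HL18} for the SHE on the line and \cite{CS17} for non-Gaussian noise. The transport term was observed by Hairer and Shen \cite{HS17} for the KPZ equation. Parekh \cite{Par25} derived it probabilistically for polymers in correlated environments, obtaining convergence in law from cumulant bounds and the limits of all moments.

The closest work is that of Gu and Tsai \cite{GT19}, from which we take the constants $c_*,\sigma_*$ and the use of the Feynman--Kac formula and the chaos expansion. They prove that $u_\e(t,x)$ is Cauchy in $L^2$ by studying two Brownian paths. This requires convergence and exponential moments of approximate intersection local times, and a joint functional limit theorem obtained from the Clark--Ocone formula and the martingale central limit theorem. The limit is then identified in a separate step. In \cite[Remark 3.4]{GT19} they note that a local limit theorem would give convergence of the chaos kernels directly, but set this route aside as technically demanding.

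We follow that route, and two observations make it short. First, the weight that the time correlations put on a path is multiplicative over time intervals, up to a factor $e^{O(\e)}$ for each cut. So only the mean of the fundamental solution of \eqref{e.main} has to be understood. Second, a Brownian bridge is a Brownian motion plus a linear function, and adding a linear function changes the logarithm of the weight by at most a constant times the displacement of the endpoint. So the local limit theorem costs only a first-order Taylor expansion. The theorem then follows by dominated convergence in the chaos series, a scheme familiar from polymers in independent environments \cite{AKQ14,CSZ17}. No local time, Malliavin calculus, or weak convergence of processes is needed.

\subsection*{Outline and conventions}
Section~\ref{s.BM} proves the first-moment estimate, and Section~\ref{s.proof} deduces Theorem~\ref{t.main} from it and three textbook facts about multiple Wiener--It\^o integrals.

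The case $t=0$ is trivial, so we fix $t>0$ and $x\in\R$, and let $\e\in(0,1)$. The letter $C$ stands for deterministic constants that depend only on $\phi$, $t$ and $\|u_0\|_\infty$, and $O(a)$ for a possibly random quantity of absolute value at most $Ca$. The heat kernel is $q(s,y):=(2\pi s)^{-1/2}e^{-y^2/2s}$. By Brownian scaling, replacing $(\phi,\e)$ with $(\phi_a,\e/a)$ changes none of $\xi_\e$, $c_\e$ and $v_*$. We may therefore assume that $R(\tau,\cdot)=0$ for $|\tau|\geq1$.

\section{Feynman--Kac formula and the averaged heat kernel}\label{s.BM}

In terms of the path $\gamma(s):=x+B(t-s)$, $s\in[0,t]$, the Feynman--Kac formula reads
\begin{equation}\label{e.fk}
u_\e(t,x)=\E_B\Big[u_0(\gamma(0))\exp\Big(\int_0^t\xi_\e(s,\gamma(s))\,ds-c_\e t\Big)\Big].
\end{equation}
For a continuous path $\omega$ and $a<b$, define
\[
A_\e(a,b;\omega):=\int_a^b\int_a^sR_\e(s-r,\omega(s)-\omega(r))\,drds-c_\e(b-a).
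\]
Averaging the exponential in \eqref{e.fk} over $\xi$ gives the weight $e^{A_\e(0,t;\gamma)}$. The functional $A_\e$ is almost additive: for $0=s_0<s_1<\dots<s_{k+1}=t$,
\begin{equation}\label{e.add}
A_\e(0,t;\omega)=\sum_{i=0}^kA_\e(s_i,s_{i+1};\omega)+O(k\e).
\end{equation}
Indeed, the sum misses only the pairs $r<s$ that are separated by one of $s_1,\dots,s_k$. Those with $s-r<\e^2$ have area at most $k\e^4$, the others do not contribute, and $|R_\e|\leq C\e^{-3}$.

The object of this section is the averaged heat kernel
\begin{equation}\label{e.qe}
q_\e(s,y):=q(s,y)\rho_\e(s,y),\qquad\rho_\e(s,y):=\E_B\big[e^{A_\e(0,s;B)}\,\big|\,B(s)=y\big],
\end{equation}
where conditioning means that $B$ is replaced by a Brownian bridge from $(0,0)$ to $(s,y)$.

\subsection{Exponential moments}
The process $\X$ is stationary, bounded and centered, and $\X(r)$ depends only on the increments of $B$ in $[r-1,r]$. Put $S_T:=\int_0^T\X(r)\,dr$. The following estimate explains the term $\frac12\sigma_*^2$ in $c_\e$. Its proof is the argument of Stein and Tikhomirov \cite{Ste72,Tik80}, applied to the Laplace transform.

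\begin{proposition}\label{p.exp}
For $T>0$ and $\lambda\in[0,2]$,
\[
\log\E_B[e^{\lambda S_T}]=\tfrac12\sigma_*^2\lambda^2T+O(\lambda^2+\lambda^3T).
\]
\end{proposition}

\begin{proof}
Write $S=S_T$ and $m(\lambda)=\E_B[e^{\lambda S}]$. Given $r\in[0,T]$ and $j\in\{1,2\}$, let $N_j$ be the integral of $\X$ over $[r-j,r+j]\cap[0,T]$. Then $|N_j|\leq C$, the centered variable $\X(r)$ is independent of $S-N_1$, and $\X(r)N_1$ is independent of $S-N_2$. Hence
\begin{align*}
\E_B[\X(r)e^{\lambda S}]
&=\E_B\big[\X(r)\big(e^{\lambda S}-e^{\lambda(S-N_1)}\big)\big]
=\E_B\big[\big(\lambda\X(r)N_1+O(\lambda^2)\big)e^{\lambda(S-N_2)}\big]\\
&=\big(\lambda\E_B[\X(r)N_1]+O(\lambda^2)\big)\E_B[e^{\lambda(S-N_2)}]
=\big(\lambda\E_B[\X(r)N_1]+O(\lambda^2)\big)m(\lambda).
\end{align*}
The quantity $\E_B[\X(r)N_1]$ is bounded, and it equals $\sigma_*^2$ when $1\leq r\leq T-1$. Integrating over $r\in[0,T]$ gives $m'(\lambda)/m(\lambda)=\sigma_*^2\lambda T+O(\lambda+\lambda^2T)$. Now integrate in $\lambda$, using $m(0)=1$.
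\end{proof}

\subsection{Local convergence}

\begin{proposition}\label{p.kernel}
For $s\in(0,t]$ and $y\in\R$,
\[
0\leq q_\e(s,y)\leq Cq(2s,y),\qquad\lim_{\e\to0}q_\e(s,y)=q(s,y-v_*s).
\]
\end{proposition}

\begin{proof}
\textit{Step 1: the bridge as a tilted Brownian motion.}
Let $T:=\e^{-2}s$. For $\mu\in\R$, put
\[
\omega_\mu(\e^2r):=\e\big(B(r)+\mu r\big),\qquad
H(\mu):=\int_0^T\int_0^1R\big(\tau,B(r)-B(r-\tau)+\mu\tau\big)\,d\tau dr.
\]
After a change of variables, $A_\e(0,s;\omega_\mu)+c_\e s$ is $\e$ times the same integral restricted to $\tau\leq r$. Therefore, uniformly in $\mu$,
\begin{equation}\label{e.AH}
A_\e(0,s;\omega_\mu)=\e H(\mu)-c_\e s+O(\e).
\end{equation}
Let $w:=\exp(\e H(0)-c_\e s)=\exp(\e S_T-\frac12\sigma_*^2s)$. Proposition~\ref{p.exp}, with $\lambda=\e$ and $\lambda=2\e$, gives
\begin{equation}\label{e.w}
\E_B[w]=e^{O(\e)},\qquad\E_B[w^2]\leq C.
\end{equation}

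The path $\omega_0$ is a standard Brownian motion. Set $D:=y-\omega_0(s)$, which has law $N(y,s)$ for every $\e$. With the random slope $\mu:=D/(\e T)=\e D/s$, the path $\omega_\mu$ is a Brownian bridge from $(0,0)$ to $(s,y)$. Moreover,
\[
\e\big(H(\mu)-H(0)\big)=DV,\qquad V:=\frac1T\int_0^1H'(\theta\mu)\,d\theta.
\]
So \eqref{e.AH} yields
\begin{equation}\label{e.rho}
\rho_\e(s,y)=e^{O(\e)}\,\E_B[we^{DV}].
\end{equation}

\textit{Step 2: the upper bound.}
As $R$ has bounded derivatives, $|H'|+|H''|\leq CT$, and in particular $|V|\leq C$. By \eqref{e.w}, \eqref{e.rho} and the Cauchy--Schwarz inequality, $\rho_\e(s,y)\leq Ce^{C|y|}$. The bound on $q_\e$ follows because $C|y|\leq C^2s+y^2/4s$.

\textit{Step 3: the limit.}
Fix $s$ and $y$. The variable
\[
\frac{H'(0)}T=\frac1T\int_0^T\Big(\int_0^1\tau\,\partial_xR\big(\tau,B(r)-B(r-\tau)\big)\,d\tau\Big)dr
\]
has mean $v_*$. Its variance is $O(1/T)$, since the inner integrals are bounded and are independent for values of $r$ at distance at least $1$. Also $|V-H'(0)/T|\leq C|\mu|=C\e|D|/s$. Thus $V\to v_*$ in $L^2$, hence in $L^4$ because $V$ is bounded, and
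\[
\|e^{DV}-e^{Dv_*}\|_{L^2}\leq\|De^{C|D|}\|_{L^4}\|V-v_*\|_{L^4}\longrightarrow0.
\]
Together with \eqref{e.w} and \eqref{e.rho}, this shows that
\begin{equation}\label{e.kappa}
\rho_\e(s,y)-\kappa_\e e^{v_*y}\longrightarrow0,\qquad\kappa_\e:=\E_B[we^{-v_*\omega_0(s)}].
\end{equation}
The number $\kappa_\e$ is bounded and does not depend on $y$. We find its limit from the total mass of $q_\e$. By \eqref{e.AH} with $\mu=0$ and \eqref{e.w},
\[
\int_\R q(s,y)\rho_\e(s,y)\,dy=\E_B\big[e^{A_\e(0,s;\omega_0)}\big]=e^{O(\e)}.
\]
Integrating \eqref{e.kappa} against $q(s,y)\,dy$, with the domination from Step 2, we get $\kappa_\e e^{v_*^2s/2}\to1$. Hence $q_\e(s,y)\to q(s,y)e^{v_*y-v_*^2s/2}=q(s,y-v_*s)$.
\end{proof}

\section{Proof of Theorem~\ref{t.main}}\label{s.proof}

For $f\in L^2((\R^2)^k)$, let $\Sym f$ be its symmetrization in the $k$ spacetime variables, and let $I_k(f)=I_k(\Sym f)$ be its multiple Wiener--It\^o integral against $\xi$. Write $\|\cdot\|$ for the norm of $L^2((\R^2)^k)$ and $\|\cdot\|_n$ for that of $L^n(\Omega)$. We use the isometry, the expansion of the Wick exponential, and hypercontractivity \cite[Chapters 3, 5 and 7]{Jan97}: for $h\in L^2(\R^2)$ and $n\geq2$,
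\begin{equation}\label{e.facts}
\|I_k(f)\|_2^2=k!\,\|\Sym f\|^2,\qquad
e^{I_1(h)-\frac12\|h\|^2}=\sum_{k\geq0}\frac{I_k(h^{\otimes k})}{k!},\qquad
\|I_k(f)\|_n\leq(n-1)^{k/2}\|I_k(f)\|_2.
\end{equation}

Let $\Delta_k:=\{0<s_1<\dots<s_k<t\}$, with the conventions $s_0:=0$ and $(s_{k+1},y_{k+1}):=(t,x)$. For a kernel $p$, abbreviate
\[
\Pi_k[p]:=\prod_{i=0}^kp(s_{i+1}-s_i,\,y_{i+1}-y_i).
\]
The fundamental solution of $\partial_t-\frac12\partial_{xx}+v_*\partial_x$ is $q_*(s,y):=q(s,y-v_*s)$. Picard iteration of the mild form of \eqref{e.limit}, which is the usual construction of its solution \cite{Wal86}, gives
\begin{equation}\label{e.chaosU}
\U(t,x)=\sum_{k\geq0}I_k(f_k),\qquad f_k(s,y):=\ind_{\Delta_k}(s)\int_\R u_0(y_0)\,\Pi_k[q_*]\,dy_0.
\end{equation}
The expansion of $u_\e$ has the same form, up to the mollification
\[
M_\e g(r,z):=\int_{\R^{2k}}g(s,y)\prod_{i=1}^k\phi_\e(s_i-r_i,y_i-z_i)\,dsdy.
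\]
For $k=0$ the kernels are constants, and $I_0$ and $M_\e$ are the identity.

\begin{lemma}\label{l.chaos}
In $L^2(\Omega)$,
\[
u_\e(t,x)=\sum_{k\geq0}I_k(M_\e f_{k,\e}),\qquad
f_{k,\e}(s,y)=\ind_{\Delta_k}(s)\int_\R u_0(y_0)\,e^{O(k\e)}\,\Pi_k[q_\e]\,dy_0,
\]
where the term $O(k\e)$ is deterministic and uniform in all the variables.
\end{lemma}

\begin{proof}
Put $h(r,z):=\int_0^t\phi_\e(s-r,\gamma(s)-z)\,ds$. Then $\int_0^t\xi_\e(s,\gamma(s))\,ds=I_1(h)$ and $\frac12\|h\|^2-c_\e t=A_\e(0,t;\gamma)$. By \eqref{e.fk} and \eqref{e.facts},
\[
u_\e(t,x)=\sum_{k\geq0}I_k\Big(\E_B\Big[u_0(\gamma(0))\,e^{A_\e(0,t;\gamma)}\,\frac{h^{\otimes k}}{k!}\Big]\Big).
\]
Here $\E_B$ commutes with the sum and with $I_k$ because, for fixed $\e$, the bound $\|h\|\leq t\|\phi_\e\|$ holds for every path. The function $h^{\otimes k}/k!$ is the symmetrization of $\int_{\Delta_k}\prod_{i=1}^k\phi_\e(s_i-r_i,\gamma(s_i)-z_i)\,ds$, so it may be replaced by this integral. For $s\in\Delta_k$, the vector $(\gamma(s_0),\dots,\gamma(s_k))$ has density $\Pi_k[q]$. Conditioning on it gives the asserted expansion, with
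\[
f_{k,\e}(s,y):=\ind_{\Delta_k}(s)\int_\R u_0(y_0)\,\Pi_k[q]\;\E_B\big[e^{A_\e(0,t;\gamma)}\,\big|\,\gamma(s_i)=y_i,\ 0\leq i\leq k\big]\,dy_0.
\]
Under this conditioning, the restrictions of $\gamma$ to the intervals $[s_i,s_{i+1}]$ are independent Brownian bridges. By \eqref{e.add} and the translation invariance of $A_\e$, the conditional expectation equals $e^{O(k\e)}\Pi_k[\rho_\e]$. Finally, $\Pi_k[q]\,\Pi_k[\rho_\e]=\Pi_k[q_\e]$.
\end{proof}

We now pass to the limit. By Proposition~\ref{p.kernel} and dominated convergence in $y_0$, we have $f_{k,\e}\to f_k$ pointwise, and both $|f_{k,\e}|$ and $|f_k|$ are at most
\[
G_k(s,y):=C^{k+1}\,\ind_{\Delta_k}(s)\prod_{i=1}^kq\big(2(s_{i+1}-s_i),\,y_{i+1}-y_i\big).
\]
Since $\int q(2s,y)^2dy=(8\pi s)^{-1/2}$, Dirichlet's integral gives
\begin{equation}\label{e.G}
\|G_k\|^2=C^{2k+2}\int_{\Delta_k}\prod_{i=1}^k\frac{ds_i}{\sqrt{8\pi(s_{i+1}-s_i)}}=\frac{C^{2k+2}(t/8)^{k/2}}{\Gamma(1+k/2)}.
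\end{equation}
In particular, $\|f_{k,\e}-f_k\|\to0$ for each $k$, again by dominated convergence.

The operator $M_\e$ is a convolution with an approximate identity. It is a contraction of $L^2$, converges strongly to the identity, and commutes with $\Sym$. If $g$ vanishes for $s\notin\Delta_k$, then its $k!$ permutations have disjoint supports, so that
\[
\|I_k(M_\e g)\|_2^2\leq k!\,\|\Sym g\|^2=\|g\|^2=\|I_k(g)\|_2^2.
\]
Consequently $d_{k,\e}:=\|I_k(M_\e f_{k,\e})-I_k(f_k)\|_2$ satisfies
\[
d_{k,\e}\leq2\|G_k\|,\qquad d_{k,\e}\leq\|f_{k,\e}-f_k\|+\sqrt{k!}\,\|M_\e f_k-f_k\|\longrightarrow0\quad\text{as }\e\to0.
\]
It suffices to treat $n\geq2$. By \eqref{e.chaosU}, Lemma~\ref{l.chaos} and hypercontractivity,
\[
\|u_\e(t,x)-\U(t,x)\|_n\leq\sum_{k\geq0}(n-1)^{k/2}d_{k,\e}.
\]
Each term tends to zero, and $\sum_k(n-1)^{k/2}\|G_k\|<\infty$ by \eqref{e.G}. So the sum tends to zero, which is the asserted convergence. The last sentence of Theorem~\ref{t.main} follows from \eqref{e.v} and the symmetry $B\mapsto-B$. \qed

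\begin{thebibliography}{AKQ14}

\bibitem[AKQ14]{AKQ14}
T.~Alberts, K.~Khanin and J.~Quastel, \emph{The intermediate disorder regime for directed polymers in dimension $1+1$}, Ann. Probab. \textbf{42} (2014), 1212--1256.

\bibitem[CSZ17]{CSZ17}
F.~Caravenna, R.~Sun and N.~Zygouras, \emph{Polynomial chaos and scaling limits of disordered systems}, J. Eur. Math. Soc. \textbf{19} (2017), 1--65.

\bibitem[CS17]{CS17}
A.~Chandra and H.~Shen, \emph{Moment bounds for SPDEs with non-Gaussian fields and application to the Wong--Zakai problem}, Electron. J. Probab. \textbf{22} (2017), paper no.~68.

\bibitem[GT19]{GT19}
Y.~Gu and L.-C.~Tsai, \emph{Another look into the Wong--Zakai theorem for stochastic heat equation}, Ann. Appl. Probab. \textbf{29} (2019), 3037--3061. Statements and numbering refer to arXiv:1801.09164.

\bibitem[HL18]{HL18}
M.~Hairer and C.~Labb\'e, \emph{Multiplicative stochastic heat equations on the whole space}, J. Eur. Math. Soc. \textbf{20} (2018), 1005--1054.

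\bibitem[HP15]{HP15}
M.~Hairer and \'E.~Pardoux, \emph{A Wong--Zakai theorem for stochastic PDEs}, J. Math. Soc. Japan \textbf{67} (2015), 1551--1604.

\bibitem[HS17]{HS17}
M.~Hairer and H.~Shen, \emph{A central limit theorem for the KPZ equation}, Ann. Probab. \textbf{45} (2017), 4167--4221.

\bibitem[Jan97]{Jan97}
S.~Janson, \emph{Gaussian Hilbert Spaces}, Cambridge Tracts in Mathematics 129, Cambridge University Press, 1997.

\bibitem[Par25]{Par25}
S.~Parekh, \emph{Intermediate disorder for directed polymers with space-time correlations}, arXiv:2503.17888 (2025).

\bibitem[Ste72]{Ste72}
C.~Stein, \emph{A bound for the error in the normal approximation to the distribution of a sum of dependent random variables}, Proc. Sixth Berkeley Symp. Math. Statist. Probab., Vol.~II (1972), 583--602.

\bibitem[Tik80]{Tik80}
A.~N.~Tikhomirov, \emph{On the convergence rate in the central limit theorem for weakly dependent random variables}, Theory Probab. Appl. \textbf{25} (1980), 790--809.

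\bibitem[Wal86]{Wal86}
J.~B.~Walsh, \emph{An introduction to stochastic partial differential equations}, \'Ecole d'\'et\'e de probabilit\'es de Saint-Flour XIV--1984, Lecture Notes in Math. 1180, Springer, 1986, 265--439.

\bibitem[WZ65]{WZ65}
E.~Wong and M.~Zakai, \emph{On the convergence of ordinary integrals to stochastic integrals}, Ann. Math. Statist. \textbf{36} (1965), 1560--1564.

\end{thebibliography}

\end{document}
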